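\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\sA}{\mathscr A}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\title{The space of solvable Pell-Abel equations with multiple roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Pell-Abel equation $P^2-DQ^2=1$ when the roots of $D$ have arbitrary prescribed multiplicities. The equations with a primitive solution of given degree form a complex manifold, and we classify its connected components by weighted plane trees. For square-free $D$ the tree is a single edge, and we recover a theorem of Bogatyr\"ev and Gendron. The proof rests on a result about Hurwitz spaces: the indecomposable polynomials with a given passport form a connected family as soon as one critical value is simple. This last hypothesis cannot be dropped.
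\end{abstract}

\section{Introduction}

The equation
\begin{equation}\tag{PA}\label{PA}
P^2(x)-D(x)Q^2(x)=1,
\end{equation}
with $D$ a given complex polynomial and $P,Q$ unknown polynomials, goes back to Abel \cite{Abel}. A solution with $Q\neq0$ is \emph{primitive} if its degree, that is $\deg P$, is as small as possible. Bogatyr\"ev and Gendron \cite{BG} found the connected components of the space of solvable equations under the assumption that $D$ is square-free. We remove this assumption. Equations with multiple roots describe torsion in generalized Jacobians \cite{Zan} and occur in the geometry of Pell surfaces \cite{Kol}.

Fix positive integers $\kappa=(k_1,\dots,k_s)$ with sum $2d$. We assume that they are not all even, since otherwise there is no solution with $Q\ne0$. Put
\[
g:=s-d-1 .
\]
Let $\tilde\sA^n(\kappa)$ be the set of polynomials $D=\prod_j(x-e_j)^{k_j}$, with distinct $e_j$, for which \eqref{PA} has a primitive solution of degree $n$. Let $\sA^n(\kappa)$ be its quotient by the affine changes of $x$. For $\kappa=(1^{2g+2})$ this is the space $\sA^n_g$ of \cite{BG}.

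\begin{thrm}\label{thm:manifold}
The set $\tilde\sA^n(\kappa)$ is empty if $g<0$. Otherwise it is empty or a complex manifold of pure dimension $g+2$, so that $\sA^n(\kappa)$ is an orbifold of dimension $g$.
\end{thrm}

For $g=0$ the space $\sA^n(\kappa)$ is a finite set. For $g\ge1$ its components are told apart by the following invariant.

\begin{defn}\label{def:tree}
A \emph{degree tree} of type $(\kappa,n)$ is a plane tree with positive integer lengths on its edges, together with a distribution of the entries of $\kappa$ into nonempty multisets $\kappa_w$ indexed by the vertices $w$, such that:
\begin{enumerate}
\item the lengths have greatest common divisor $1$, and their sum $a$ divides $n$;
\item for every vertex $w$, adding to $\kappa_w$ some entries equal to $2$ (possibly none) gives a partition of $(n/a)\deg w$ whose greatest common divisor is exactly $\deg w$.
\end{enumerate}
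Degree trees are considered up to orientation preserving isomorphism.
\end{defn}

\begin{thrm}\label{thm:main}
For $g\geq1$ and every $n$, the connected components of $\sA^n(\kappa)$ are in bijection with the degree trees of type $(\kappa,n)$.
\end{thrm}

If $D$ is square-free, the second condition forces all vertices to be leaves. The tree is then an edge of length $1$, and its ends carry two positive numbers of roots, each at most $n$ and of the parity of $n$. This is the degree partition of \cite[Theorem 1.2]{BG}. In that case the number of components is bounded in terms of $g$, but in general it is not. For $\kappa=(3,3,1^6)$ and even $n$, take a tripod with $\{3,3\}$ at the centre and $\{1,1\}$ at each leaf: any three lengths with greatest common divisor $1$ and sum $n/2$ give a degree tree.

We deduce Theorem~\ref{thm:main} from a statement about arbitrary polynomials. Fix a set $V=\{v_1,\dots,v_k\}\subset\CC$ and partitions $\lambda_i=(\lambda_{i1},\dots,\lambda_{i\ell_i})$ of $n$ such that
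\[
r:=n-1-\sum_i(n-\ell_i)\geq1 .
\]
Let $\cH$ be the space of polynomials $P$ of degree $n$, together with distinct points $x_{ij}$, such that $P-v_i$ is a constant multiple of $\prod_j(x-x_{ij})^{\lambda_{ij}}$ and $P$ has $r$ distinct critical values outside $V$. Each of these $r$ values is \emph{simple}: its fibre contains a single critical point, which is nondegenerate. A polynomial is \emph{indecomposable} if it is not a composition of two polynomials of degrees at least~$2$.

\begin{thrm}\label{thm:hurwitz}
The space $\cH$ contains indecomposable polynomials if and only if the parts of each $\lambda_i$ have greatest common divisor $1$. In this case they form exactly one connected component of $\cH$.
\end{thrm}

Sections~\ref{sec:sol} and~\ref{sec:space} contain the algebraic preliminaries and the proof of Theorem~\ref{thm:manifold}. In Section~\ref{sec:pict} we encode a polynomial with one moving critical value by a pair of plane trees. In Section~\ref{sec:star} we show that, for an indecomposable polynomial, one of the trees can be shrunk to a star. In Section~\ref{sec:standard} we use this star to bring the other tree to a standard form. Theorem~\ref{thm:main} is proved in Section~\ref{sec:inv}, and Section~\ref{sec:sharp} shows that a simple critical value is needed.

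The rolling deformation and the use of a small tree as a \emph{catalyst} come from \cite{BG}. There the catalyst is kept aside as a separate piece while the rest is deformed, whereas we never have more than two pieces at our disposal. Changing a tree by moving a third critical value also appears in \cite{Koc}. Lemmas~\ref{lem:period} and~\ref{lem:twist} are variants of the periodicity argument of Fine and Wilf \cite{FW}.

\paragraph{Applications.}
The \emph{passport} of a polynomial is the list of the multiplicity partitions of its critical fibres.

\smallskip
\textbf{(A) Topological classification of polynomials.} Topological equivalence classes of polynomials, components of the spaces of polynomials with given passport, and braid orbits on monodromy tuples are the same thing \cite[Chapter 5]{LZ}. Hence Theorem~\ref{thm:hurwitz} gives:

\begin{cor}
Two indecomposable polynomials having a simple critical value are topologically equivalent if and only if they have the same passport.
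\end{cor}

Earlier connectedness theorems restrict the non-simple fibres or require many simple ones. Khovanskii and Zdravkovska \cite{KZ} bound the degeneracy of the non-simple critical values. Wajnryb \cite{Waj} allows two special fibres, one of which is at infinity for a polynomial. Liu and Osserman \cite{LO} allow one ramification point in each fibre; see also \cite{Mul}. Kulikov \cite{Kul} allows arbitrary fibres but needs more than $3(n-1)$ simple branch points, which no polynomial has. Small degrees and particular passports are treated in \cite{EHZZ,JZ,Vla}.

\smallskip
\textbf{(B) Hurwitz spaces and almost Belyi maps.} Proposition~\ref{prop:all} lists all components of $\cH$, including the decomposable ones. For $V=\{\pm1\}$ it classifies the families of almost Belyi polynomials with any multiplicities over $\pm1$ and simple remaining critical values. The case of multiplicities at most $2$ is studied in \cite{BCZ} and settled in \cite{BG}.

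\section{Solutions of Pell-Abel equation}\label{sec:sol}

The functions $P+Q\sqrt D$ attached to the solutions of \eqref{PA} form a group. The order at one of the two points at infinity is a homomorphism to $\ZZ$ with kernel $\pm1$. So a solution of given degree is unique up to signs, and the nontrivial solutions have $P=\pm C_q\circ P_1$, where $P_1$ is primitive and $C_q$ is the Chebyshev polynomial of degree $q$. Recall that $C_q^2-1=(y^2-1)U^2$ for a polynomial $U$ with $U(\pm1)\ne0$.

We use freely Riemann's existence theorem, and the correspondence between decompositions of a polynomial and block systems of its monodromy group \cite[Chapter 1]{LZ}. In particular, $\cH$ is a manifold and every motion of the $r$ free critical values lifts to it. The following lemma is classical.

\begin{lmm}\label{lem:factor}
Every $P\in\cH$ can be written $P=A\circ B$, where $B$ is indecomposable of degree at least $2$ and every right factor of $P$ of degree at least $2$ is a polynomial in $B$. The critical values of $A$ lie in $V$. Locally on $\cH$, the polynomial $A$ and the points $B(x_{ij})$ can be chosen constant.
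\end{lmm}

\begin{proof}
The monodromy group contains a transposition $(y\,y')$. It cannot move a block with at least two elements, so $y$ and $y'$ lie in one block of every system of such blocks. The finest invariant partition joining $y$ and $y'$ therefore refines all these systems. It defines $B$. Over a critical value of $A$, the derivative $P'$ has at least $\deg B\geq2$ zeros counted with multiplicity, so this value is not simple. The last claim holds because the monodromy is locally constant.
\end{proof}

\section{Space of Pell-Abel equations}\label{sec:space}

Let $\mathcal X_n$ be the variety of triples $(P,Q,e)$ satisfying \eqref{PA}, where $\deg P=n$, $\deg Q=n-d$, and $e=(e_1,\dots,e_s)$ has distinct entries.

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
There are $2n-d+2+s$ variables and $2n+1$ equations, so every component of $\mathcal X_n$ has dimension at least $g+2$. A tangent vector satisfies
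\[
2P\dot P=2DQ\dot Q+Q^2\dot D .
\]
Let $c$ be the number of common roots of $D$ and $Q$. Let $G$ be the quotient of $DQ$ by the product of the $x-e_j$ with $Q(e_j)\neq0$, so that $\deg G=n-1-g+c$. Comparing orders at the roots of $DQ$ shows that $G$ divides both $P'$ and $\dot P$. Hence $g\geq c\ge0$, and $\dot P$ lies in a space of dimension $g+2-c$. If $\dot P=0$, then $2\dot Q/Q=\sum k_j\dot e_j/(x-e_j)$. So $\dot e$ determines $\dot Q$, and $\dot e_j=0$ unless $Q(e_j)=0$. The tangent space thus has dimension at most $g+2$, and $\mathcal X_n$ is smooth of this dimension.

The projection to $e$ is an immersion: if $\dot e=0$, then $DQ$ divides $\dot P$, so $\dot P=\dot Q=0$. It is also proper. Suppose that $e$ converges. If $(P,Q)$ were unbounded, rescaling would give a nonzero solution of $P^2=DQ^2$, but $D$ is not a square. So a subsequence converges to a solution. This solution has degree $n$, because $P+Q\sqrt D$ has no zeros and keeps its winding number along a large circle.

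The fibres of the projection are the sets $\{(\pm P,\pm Q)\}$, so its image $\mathcal Z_n$ is a closed submanifold of dimension $g+2$. For $n'\mid n$, the submanifold $\mathcal Z_{n'}\subset\mathcal Z_n$ is closed and of the same dimension, hence a union of components. Remove these for $n'<n$ and divide by the free action permuting roots of equal multiplicity. The result is $\tilde\sA^n(\kappa)$. The affine group acts on it with finite stabilizers.
\end{proof}

The critical values of $P$ other than $\pm1$ come from the roots of $P'/G$, so there are at most $g$ of them. Call a point of $\mathcal X_n$ \emph{generic} if there are exactly $g$. Then these values are simple, and the roots of $Q$ are simple and distinct from the $e_j$. By Riemann's existence theorem, the non-generic points form a set of dimension at most $g+1$. Removing them does not change the set of components.

\section{Pictorial representation}\label{sec:pict}

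Until the end of Section~\ref{sec:standard} we assume $r=1$, and $t$ denotes the critical value outside $V$. After adding points with $\lambda_i=(1^n)$, we may assume $k\geq2$. Let $\Gamma\subset\CC$ be an embedded star whose vertices are the points of $V$ and possibly an auxiliary centre. Forbidding $t$ to be the auxiliary point does not affect connectedness.

\subsection{Trees and branches}

A \emph{dart} of a plane tree $T$ is an oriented edge. Walking around $T$ orders the darts cyclically. We call this order the \emph{contour}, and the number $|T|$ of darts the \emph{length} of $T$.

Cutting an edge at its midpoint gives two \emph{branches} $X$ and $\bar X$, each the \emph{complement} of the other. We write $T=[X|\bar X]$ when the dart pointing into $X$ is distinguished. The first vertex of $X$ is its \emph{root}, and the further branches $X_1,\dots,X_{f-1}$ at the root are its \emph{children}. We write $X=(X_1,\dots,X_{f-1})$. The \emph{sub-branches} of $X$ are $X$, its children, their children, and so on. The length $|X|=1+\sum(|X_i|+1)$ is the number of contour steps from the dart pointing into $X$, the \emph{beginning} of $X$, to the opposite dart, its \emph{end}. Thus $|T|=|X|+|\bar X|$. Finally, $\langle X_1,\dots,X_f\rangle$ is the tree formed by a vertex with these branches.

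All our trees will cover $\Gamma$: their darts map to the darts of $\Gamma$, compatibly with contours and with reversal. The \emph{degree} of $T$ is $|T|/|\Gamma|$. Equality of trees or branches means isomorphism over $\Gamma$. A \emph{period} of $T$ is an integer $M>0$ such that shifting the contour by $M$ is an automorphism over $\Gamma$. The periods are the multiples of the least one. Nontrivial automorphisms, if there are any, are rotations about a single vertex, the \emph{pole} of $T$.

\subsection{The pair associated to a polynomial}

A \emph{pair} consists of two trees, in no particular order, with distinguished darts over the same dart of $\Gamma$. In the pair $\{[X_1|Y_1],[X_2|Y_2]\}$ we say that $X_1$ \emph{faces} $X_2$. There are two moves.
\begin{itemize}
\item \emph{Rolling} moves both darts by the same number of steps along the contours.
\item The \emph{flip} replaces this pair by $\{[Y_1|X_2],[Y_2|X_1]\}$.
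\end{itemize}
So a flip at the beginning of two branches exchanges them and leaves the darts at their ends, and conversely. The moves generate an equivalence relation, whose classes we simply call \emph{classes}. In a \emph{numbered} pair, the vertices over $v_i$ carry the names $x_{ij}$ and have multiplicities $\lambda_{ij}$. Names travel with the vertices and are ignored when we compare branches.

\begin{prop}\label{prop:dictionary}
The components of $\cH$ correspond bijectively to the classes of numbered pairs.
\end{prop}

\begin{proof}
Move $t$ close to one side of an edge of $\Gamma$, which selects a dart, and join $t$ to this edge by a short segment $\sigma$. There is no critical value outside $\Gamma\cup\sigma$, so $P^{-1}(\Gamma\cup\sigma)$ is a tree. Two lifts of $\sigma$ start at the critical point and form a cord, and the others are hanging arcs. Hence $P^{-1}(\Gamma)$ consists of two trees, and the ends of the cord select the darts. Conversely, every pair comes from a polynomial, unique up to the connected group of affine changes of $x$.

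Any path of $t$ is homotopic to one that runs alongside $\Gamma$ and crosses its edges. Running alongside is rolling. At a crossing the cord shrinks to a point, where $X_1,Y_1,X_2,Y_2$ meet in this cyclic order, and they then separate in the other way. This is the flip.
\end{proof}

Let $(S,T)$ be a pair and $M$ a period of $S$ dividing $|S|$. At a given moment of rolling, a branch of $T$ is \emph{regular} modulo $M$ if its length is congruent to that of the branch it faces. The pair is \emph{regular} if this holds at all moments.

\begin{lmm}\label{lem:decomp}
Let $P$ be the polynomial of a pair $(S,T)$.
\begin{enumerate}
\item If the pair is regular modulo some $M>|\Gamma|$, then $P$ is decomposable.
\item If $S$ has degree $1$, or has a single ramified vertex lying over a point $v_i$ with $\gcd\lambda_i=1$, then $P$ is indecomposable.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) Regularity of a branch and of its complement gives $|T|\equiv|S|\equiv0 \pmod M$. Number the darts of both trees modulo $M$, starting from the distinguished ones. Reversal induces the same map of $\ZZ/M$ for both trees. The monodromy acts on the darts over a fixed dart of $\Gamma$. It is generated by the transposition of the distinguished darts and by compositions of reversals and contour steps. So the residues give $M/|\Gamma|>1$ blocks, each meeting both trees.

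(2) Write $P=A\circ B$ as in Lemma~\ref{lem:factor}. Then $S$ covers $A^{-1}(\Gamma)$. So either $\deg A=1$, or $A$ has a single critical point, lying over $v_i$. In the second case $\deg A$ would divide all parts of $\lambda_i$.
\end{proof}

\subsection{Useful deformations}

\begin{lmm}[Turning]\label{lem:turn}
Suppose that the distinguished darts leave two vertices whose branches, starting from these darts, are $Z_1,\dots,Z_f$ and $Z_{f+1},\dots,Z_{f+e}$. Then for every $j$ modulo $f+e$, the branch $Z_j$ faces $Z_{j+f}$ in an equivalent pair. If $e=f$, swapping the names of the two vertices gives an equivalent pair.
\end{lmm}

\begin{proof}
A flip followed by one step of rolling gives the trees $\langle Z_2,\dots,Z_{f+1}\rangle$ and $\langle Z_{f+2},\dots,Z_{f+e},Z_1\rangle$, with $Z_2$ facing $Z_{f+2}$. Iterate. If $e=f$, then after $f$ iterations the two vertices have exchanged all their branches.
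\end{proof}

Two names are \emph{interchangeable} in a class if swapping them preserves the class. This is an equivalence relation.

\paragraph{Phases and bushes.}
Let $z$ be a vertex of $S$, and write $S=\langle\beta_1,\dots,\beta_{\deg z}\rangle$ at $z$, with indices modulo $\deg z$. For every $f\ge1$ such that $\beta_{j+f}=\beta_j$ for all $j$, put $S_f=\langle\beta_1,\dots,\beta_f\rangle$. Let $N$ be the least of the lengths $|S_f|$. It is a period of $S$ and divides every $|S_f|$. It equals $|S|$ unless $z$ is the pole. The position of a dart of $S$ or $S_f$ modulo $N$ is its \emph{phase} relative to $z$.

Given a pair $(S,T)$ with $T=[W|O]$, roll once around $T$, and give each dart of $T$ the phase of the dart it faces. From now on we roll only within this turn and consider only sub-branches of $W$ and $O$. Suppose that a flip exchanges such a branch with a branch of congruent length modulo $N$, and let all darts keep their phases. Then phases still increase by one at each step, and facing darts still have equal phases. All flips in the next two lemmas are of this kind.

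A \emph{$z$-bush of degree $f$} is a branch $(\beta_{j+1},\dots,\beta_{j+f-1})$, with $f$ as above, which begins with the same phase as the branch $(\beta_{j+1},\dots,\beta_{j+\deg z-1})$ of $S$. It is \emph{trivial} if $f=\deg z$. A branch of $T$ is \emph{flat} if it is obtained from the branch of $S$ of the same phase by replacing the sub-branch rooted at $z$, if there is one, with a $z$-bush.

\begin{lmm}[Exchange]\label{lem:exchange}
If the first tree is $S_f$ and the second contains a $z$-bush of degree $f'$, we can exchange $f$ and $f'$. In particular, in a pair $(S,T)$ the degrees of the $z$-bushes of $T$ can be permuted.
\end{lmm}

\begin{proof}
Roll to the beginning of the bush and flip. Three such exchanges transpose two bushes and restore $S$.
\end{proof}

\begin{lmm}[Landing]\label{lem:land}
Let $x\neq z$ be a vertex of $S$. Write $S=\langle\alpha_1,\dots,\alpha_e\rangle$ at $x$, with indices modulo $e$, let $\alpha_c$ contain $z$, and put $\omega=\bar\alpha_c$. Suppose that a branch $Y=(Y_1,\dots,Y_{f-1})$ of $T$ faces $Y'=(\alpha_1,\dots,\alpha_{e-1})$, that the $Y_j$ are flat, and that $e\mid f$. Put $Y_f=\alpha_f$ and $F=\langle Y_1,\dots,Y_f\rangle$. Suppose also that $T$ contains a $z$-bush $R$ disjoint from $Y$, whose degree exceeds $\deg z$ and is at least that of every $z$-bush in $Y$.

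Then, for some $i\equiv c\pmod e$, there is an equivalent pair whose first tree is $[Y_i|\omega]$. Its second tree is obtained from $T$ by replacing $Y$ with $Y'$, and a copy of $\omega$ in $R$ with the complement of $Y_i$ in $F$.
\end{lmm}

\begin{proof}
A flip at the beginning of $Y$ makes $F$ the first tree and replaces $Y$ with $Y'$. So does a flip at the end of $Y$. In the first case the end of $Y'$ faces the beginning of $\alpha_0$ in $F=[\alpha_0|Y]$. In the second case it faces the dart $|\alpha_0|+|Y'|=|S|$ steps later. So we can roll $F$ along $R$ in two ways, which differ by a shift of $|S|$.

Call the ends of the $Y_i$ with $i\equiv c$ the \emph{gates} of $F$. They have the phase of the beginning of $\omega$. The distances between consecutive gates are the lengths of the trees $[Y_i|\omega]$, and these trees are of the form $S_{f'}$. Write $|S_{f_R}|=LN$, where $f_R$ is the degree of $R$. By hypothesis the distances are at most $LN$, and $N\le|S|\leq(L-1)N$.

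The tree $S_{f_R}$ contains $L$ copies of $\omega$ of this phase, at intervals of $N$. The bush $R$ omits only one of its branches $\beta_j$, so it contains at least $L-1$ consecutive copies, beginning at positions $q+N,\dots,q+(L-1)N$, say. If no gate faces any of them in the first way of rolling, then gates face both $q$ and $q+LN$. After the shift by $|S|$, one of these two gates faces a copy of $\omega$. A flip at a gate facing $\omega$ gives the required pair.
\end{proof}

\section{Deformation of one tree to a star}\label{sec:star}

Fix a class of numbered pairs. We forget the names, but mark each leaf with its set of interchangeable names. By Lemma~\ref{lem:turn}, facing leaves have the same mark. In this section, equalities and automorphisms are required to respect the marks; the lemmas of Section~\ref{sec:pict} are unaffected. Let $S$ be a shortest tree occurring in the class.

\subsection{Short branches}

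\begin{lmm}\label{lem:short}
In any pair of the class, two facing branches of lengths less than $|S|$ are equal.
\end{lmm}

\begin{proof}
Take a counterexample $X=(X_1,\dots,X_{e-1})$, $Y=(Y_1,\dots,Y_{f-1})$ of least total length, with $e\leq f$. Rolling shows successively that $X_j$ faces $Y_j$, and hence equals it, for $j<e$. So $e<f$, and the end of $X$ faces the beginning of $Y_e$. A flip there produces the tree $\langle Y_1,\dots,Y_e\rangle$, whose length is less than $|Y|<|S|$. This is impossible.
\end{proof}

\begin{lmm}\label{lem:period}
Let $S=\langle\alpha_1,\dots,\alpha_e\rangle$, with indices modulo $e$. Suppose that in a pair $(S,T)$ of the class a branch $Y=(Y_1,\dots,Y_{f-1})$ faces $(\alpha_1,\dots,\alpha_{e-1})$. Suppose that $Y_j=\alpha_j$ for all $j$ outside one residue class $c$ modulo $e$, and that every $|Y_j|-|\alpha_j|$ is divisible by the least period of $S$. Then $\alpha_{j+f}=\alpha_j$ for all $j$.
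\end{lmm}

\begin{proof}
We may assume $e\nmid f$. Apply Lemma~\ref{lem:turn} one step after the beginning of $Y$, and also at the end of $Y$. The two cyclic sequences of branches are
\[
\bar Y,\alpha_{1-e},\dots,\alpha_0,Y_1,\dots,Y_{f-1}
\qquad\text{and}\qquad
\bar Y,Y_1,\dots,Y_{f-1},\alpha_f,\dots,\alpha_{f+e-1}.
\]
Terms at distance $f$ face each other in some pair of the class. By Lemma~\ref{lem:short}, the first sequence gives $\alpha_j=\alpha_{j+f}$ when $j\not\equiv0$ and $j+f\not\equiv c$. The second gives it when $j\not\equiv0$ and $j\not\equiv c$. Since $e\nmid f$, this covers all $j\not\equiv0$. The remaining equality follows by going around the cycle of $j\mapsto j+f$ through $0$.
\end{proof}

In particular, if $Y_j=\alpha_j$ for all $j$, then $Y$ is a bush. Its degree is at least $e$, because a flip produces the tree $\langle\alpha_1,\dots,\alpha_f\rangle$. It follows that a branch of $T$ which differs from the branch it faces contains a nontrivial bush: take a shortest sub-branch with this property. A nontrivial bush is longer than $S$, since its children include all the $\beta_j$.

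\subsection{Regularity is detected by bushes}

\begin{prop}\label{prop:regular}
Let $M$ be a period of $S$ dividing $|S|$. Assume that, for every vertex $z$ of $S$, we have $M\mid|S_f|$ whenever a pair $(S,T)$ of the class contains a $z$-bush of degree $f$. Then all pairs $(S,T)$ of the class are regular modulo $M$.
\end{prop}

\begin{proof}
By the assumption, bushes and flat branches are regular. We suppose that some pair is not regular and derive a contradiction.

\smallskip
\textbf{Stage 1: a minimal obstruction.}
Call a pair $(S,[W|O])$ of the class an \emph{obstruction} if $W$ is not regular and $|O|>|S|$. Obstructions exist. Indeed, an irregular pair contains a nontrivial bush $R_0$, and we can start a turn of rolling at $R_0$. All sub-branches of $R_0$ are regular. If the same were true of $\bar R_0$, then $M$ would divide $|T|$ and every edge would have a regular side. The other sides would then be regular too, and so would the pair. So we can take for $W$ a sub-branch of $\bar R_0$.

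Choose an obstruction with $|W|$ minimal. The branch $O$ is longer than $S$, so it contains a nontrivial $z$-bush $R$ for some vertex $z$. Flatness will refer to this $z$. The branch $W$ is not flat; let $Y$ be a shortest sub-branch of $W$ that is not flat. Among the obstructions with the same $O$, the same $|W|$, and the same distinguished dart of $S$ up to automorphism, choose one with $|Y|$ minimal.

\smallskip
\textbf{Stage 2: the bushes of $W$ are small.}
For any vertex $x$, an $x$-bush in $W$ cannot have larger degree than an $x$-bush in $O$. Otherwise Lemma~\ref{lem:exchange} would shorten $W$ by a multiple of $M$ without changing its phase, and give a smaller obstruction. This has two consequences.
\begin{enumerate}
\item[(a)] The degree of every $z$-bush in $W$ is at most that of $R$.
\item[(b)] If $S$ has a pole $x\neq z$, then $W$ contains no nontrivial $x$-bush.
\end{enumerate}
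For (b), note that the children of $R$ include all branches of $S$ at $z$, so that $R$ contains a trivial $x$-bush.

\smallskip
\textbf{Stage 3: removing $Y$.}
Let $Y=(Y_1,\dots,Y_{f-1})$ face the branch $Y'=(\alpha_1,\dots,\alpha_{e-1})$ rooted at $x$. Its children are flat, so $Y_j$ has the phase of $\alpha_j$. If $x=z$, then $Y$ is a bush and hence flat. If $x\ne z$ and $f=e$, then $Y$ is flat as well. So $x\neq z$ and $f\neq e$. Let $\alpha_c$ be the branch at $x$ containing $z$. Then $Y_j=\alpha_j$ for $j\not\equiv c\pmod e$.

\smallskip
\emph{Case (i): $e\mid f$.} By (a), Lemma~\ref{lem:land} applies, and the first tree becomes $[Y_i|\omega]=S_{f'}$. If $i=f$, this is $S$. Otherwise the second tree contains a trivial $z$-bush: it lies in $Y'$ if $c\not\equiv0$, and in $Y_f$ if $c\equiv0$. Exchanging with it makes $S$ the first tree again.

The length of $F$ is the sum of the $f/e\geq2$ lengths $|[Y_j|\omega]|$ with $j\equiv c$, each of which is divisible by $M$. The length of $W$ has decreased by the sum of all but one of them, and its phase is unchanged. This is a smaller obstruction.

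\smallskip
\emph{Case (ii): $e\nmid f$.} By Lemma~\ref{lem:period}, $\alpha_{j+f}=\alpha_j$ for all $j$, so $x$ is the pole of $S$. By (b), $Y$ is not an $x$-bush. Hence some $Y_j$ with $j\equiv c$ contains a nontrivial $z$-bush. By Lemma~\ref{lem:exchange} we can move this bush to any child of $Y$ with index congruent to $c$.

Suppose first that $c\not\equiv0$. Take $1\leq c<e$ and put the bush in $Y_c$. A flip at the end of $Y$ gives the trees $U=[Y|\alpha_f]$ and $[Y'|\bar Y]$, in which $Y$ faces $Y'$. Now roll. The two contours agree until the end of the trivial $z$-bush in the child $\alpha_c$ of $Y'$. At this moment the dart of $U$ points into a further child $\beta$ of the nontrivial bush. Flip. The trivial bush and $\beta$ together form $S$. The other tree is $T$ with $Y$ replaced by a branch of the same length. This branch contains the complement $Y''$ of $Y_c$ in $U$, and
\[
|Y''|=|Y|+|\alpha_f|-|Y_c|<|Y|,
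\]
because $|Y_c|>|S|$.

Both flips exchange branches whose lengths are congruent modulo the least period of $S$. So they preserve the phases relative to $x$. We therefore have an obstruction with the same $O$, the same $|W|$, and the same dart of $S$ up to automorphism. In it, $Y''$ faces a branch rooted at $x\ne z$, while the root of $Y''$ has degree $f\neq e$. So $Y''$ is not flat, contrary to the choice of $Y$.

If $c\equiv0$, put the bush in the last child whose index $j$ is divisible by $e$. Then $f-e<j<f$. The mirror image of the same argument applies: flip at the beginning of $Y$ and roll backwards.
\end{proof}

\subsection{The indecomposable case}

\begin{prop}\label{prop:star}
Consider a component of $\cH$ consisting of indecomposable polynomials.
\begin{enumerate}
\item Any two unramified points over the same $v_i$ are interchangeable.
\item If every $\lambda_i$ has a part $1$, then for any $\Gamma$ the class contains a tree of degree $1$.
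\item Suppose that $\lambda_u$ has no part $1$, and let $\Gamma$ be centred at $v_u$. Then $S$ is a star, of some degree $m\geq2$, centred over $v_u$. Moreover, in some pair $(S,T)$ of the class, $T$ has a vertex over $v_u$ whose multiplicity is not divisible by $m$ and whose neighbours, with at most one exception, are leaves.
\end{enumerate}
\end{prop}

\begin{proof}
The least period $M$ of $S$ divides every $|S_f|$. By Proposition~\ref{prop:regular} and Lemma~\ref{lem:decomp}, $M=|\Gamma|$. So $\Gamma$ is the quotient of $S$ by its automorphisms. Either $S$ has degree $1$, or its pole is its only ramified vertex and is totally ramified.

Take $\Gamma$ with an auxiliary centre. The unramified points over $V$ are then the leaves. By Lemma~\ref{lem:short}, every leaf of $T$ faces a leaf of $S$ with the same mark. The leaves of $S$ over $v_i$ are permuted transitively by automorphisms, which proves (1).

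If $S$ has a pole, it lies over some $v_i$. Then neither $S$ nor $T$ has a leaf over $v_i$, so $\lambda_i$ has no part $1$. This proves (2) for this $\Gamma$. To pass to another star, move $t$ far away without crossing $\Gamma$. The degrees of the two trees are then the degrees of $P$ on the two components of the preimage of a large disc, and do not depend on the star.

In (3), every vertex of $S$ over $v_u$ is ramified, so there is only one and it is the pole. By Lemma~\ref{lem:decomp}, the pairs $(S,T)$ are not regular modulo $|S|$. Proposition~\ref{prop:regular} then gives a $z$-bush with $|S|\nmid|S_f|$. This forces $z$ to be the pole, and the root of the bush is the required vertex.
\end{proof}

\section{Deformation to standard forms}\label{sec:standard}

Assume that $\gcd\lambda_i=1$ for all $i$. We show that there is at most one class of indecomposable pairs. By Proposition~\ref{prop:star}(1), we may forget the names of the leaves, and we drop the marks. Let $p_i$ be the number of parts of $\lambda_i$ greater than $1$. Since $r=1$, we have for every $u$
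\begin{equation}\label{eq:count}
\ell_u=2+\sum_{i\neq u}(n-\ell_i)\geq2+\sum_{i\neq u}p_i .
\end{equation}
Call $u$ \emph{dominant} if $p_u\geq\sum_{i\neq u}p_i$. By \eqref{eq:count}, an index $u$ such that $\lambda_u$ has no part $1$ is dominant.

\subsection{The case of a dominant index}

Let $u$ be dominant, chosen so that $\lambda_u$ has no part $1$ if this is possible. Take $\Gamma$ centred at $v_u$, with $h=k-1$ edges. We use the following terms.
\begin{itemize}
\item A \emph{ball} is a vertex over $v_u$. Its \emph{size} is its multiplicity, so a ball of size $m$ has $hm$ edges.
\item A \emph{connector} is any other vertex that is not a leaf. Its \emph{colour} is its image in $\Gamma$. There are $p\leq p_u$ connectors.
\item The \emph{valence} of a ball is the number of adjacent connectors. A ball is \emph{terminal} if its valence is at most $1$.
\item A \emph{flower} is a branch rooted at a connector whose children are terminal balls.
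\item A \emph{configuration} is a pair one of whose trees is a single ball with its leaves, the \emph{catalyst}.
\end{itemize}
The catalyst is symmetric, so by rolling we see that the distinguished darts of a configuration do not matter. Every indecomposable class contains a configuration, by Proposition~\ref{prop:star}. If $p=0$ there is only one configuration, so assume $p\geq1$. Lemmas~\ref{lem:exchange} and~\ref{lem:land}, with $z$ the centre of the catalyst, give two moves.
\begin{enumerate}
\item[(E)] The terminal balls, including the catalyst, can be permuted arbitrarily.
\item[(L)] Suppose that $p\geq2$ and that the terminal balls do not all have the same size. Then the connector of a flower can be detached and attached at any chosen terminal position of the second tree outside the flower. The ball receiving it is a largest terminal ball, and its other neighbours are terminal.
\end{enumerate}
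For (L), first use (E) to put a largest terminal ball at the chosen position and a smallest one in the catalyst.

Let $b$ be a ball of valence $2$, carrying the branches $X$ and $Y$ rooted at connectors. Its \emph{angle} $\theta$, with $0<\theta<\deg b$, is the number of steps around $b$ from $Y$ to $X$.

\begin{lmm}[Twisting]\label{lem:twist}
Let $a$ be the catalyst and $\delta=\gcd(\deg a,\deg b)$. We can replace $(b,\theta)$ with any $(b',\theta')$ such that $b'\in\{a,b\}$, $\theta'\equiv\theta\pmod\delta$ and $0<\theta'<\deg b'$. The other ball becomes the catalyst and nothing else changes. If $\delta\mid\theta$, we can also reach a pair in which the distinguished darts leave the roots of $X$ and $Y$.
\end{lmm}

\begin{proof}
Put $\delta_a=\deg a$ and $\delta_b=\deg b$. Consider two trees: $a$ carrying only $X$, and $b$ carrying only $Y$. Along the contour of the first we meet the end of $X$, then $\delta_a-1$ leaves, then the beginning of $X$. Number these places $0,\dots,\delta_a$. Do the same for $b$. For $-\delta_a<y<\delta_b$ with $y\equiv\theta\pmod\delta$, let $\Sigma(y)$ be the pair, up to rolling, in which place $j$ of $a$ faces place $j+y$ of $b$ wherever the two stretches overlap.

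Flip where an endpoint of one stretch faces a leaf of the other. The two endpoints of the stretch of $a$ give the first two equivalences below, and those of $b$ give the other two:
\[
\Sigma(\theta')\sim(b,\theta')\sim\Sigma(\theta'-\delta_a),\qquad
\Sigma(\theta'-\delta_a)\sim(a,\theta')\sim\Sigma(\theta'-\delta_a+\delta_b).
\]
Read $y$ modulo $\delta_a+\delta_b$. These configurations are then exactly the edges $y\to y+\delta_b$ that avoid the missing residue $\delta_b$. On a class modulo $\delta$ they form a cycle, or a cycle with one vertex deleted. Both are connected. The last claim refers to $\Sigma(0)$.
\end{proof}

In particular, a ball of valence $2$ can be exchanged with the catalyst whenever its size is not divisible by the size of the catalyst, since then $\delta<\deg a$.

A configuration is \emph{standard} if all balls have valence at most $2$ and all balls of size $1$ are terminal. Its \emph{shape} is the plane tree whose vertices are the connectors, whose edges are the balls of valence $2$, and in which the terminal balls of the second tree are nameless free legs.

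\paragraph{Stage 1: obtaining a standard configuration.}
We first check that (L) stays available. At most $p-1$ balls are not terminal, so some terminal ball always has size at least $2$. If every $\lambda_i$ has a part $1$, start with a catalyst of size $1$. Move (L) keeps it terminal, so the terminal sizes are never all equal.

Otherwise, start with the configuration of Proposition~\ref{prop:star}(3). It has two terminal balls, of sizes $m$ and $m_1$ with $m\nmid m_1$. Our moves keep their valences at most $2$. Suppose that at some moment all terminal balls have the same size $m'$. Then $m'\geq m$, by (E) and the minimality of $S$, so $m'$ does not divide both $m$ and $m_1$. Exchanging one of these two balls with the catalyst makes (L) available again.

Now let a ball have valence at least $3$, and choose one of its branches rooted at a connector. Move the flowers of this branch, one at a time, to terminal positions outside it, until the branch is exhausted. This decreases $\sum_b\max(\operatorname{valence}(b)-2,0)$. Eventually all valences are at most $2$. Finally, exchange each ball of size $1$ and valence $2$ with a terminal ball of larger size.

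\paragraph{Stage 2: standard configurations with the same shape are equivalent.}
Let $b$ have valence $2$, and let $c$ be any other ball. We claim that the angle of $b$ can be changed by any multiple of $\gcd(\deg b,\deg c)$, with no other change. If the size of the catalyst divides that of $c$, apply Lemma~\ref{lem:twist} directly. Otherwise, exchange $c$ with the catalyst, twist $b$, and undo the exchange.

Since $\gcd\lambda_u=1$, these changes generate $h\ZZ/(\deg b)\ZZ$. They define a connected vertex-transitive graph on each class modulo $h$ in $\ZZ/(\deg b)\ZZ$. Such a graph has no cut vertex, so it stays connected when the forbidden angle $0$ is deleted. Thus we can reach every angle compatible with the colours.

In particular, we can make the angle at most $h$, and then exchange $b$ with any terminal ball of size at least $2$. Such a terminal ball always exists. Together with (E), these exchanges produce every standard arrangement of the balls.

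\paragraph{Stage 3: all shapes are equivalent.}
We may assume $p\geq2$. The sizes are not all equal, so by Stage 2 we can make a smallest and a largest ball terminal. Then (L) moves any leaf of the shape to any free leg of another connector, and the configuration stays standard.

Suppose that some connector has degree at least $3$, and choose three of its legs. Move all other connectors beyond the first leg. We then build on the second leg a chain in a prescribed order, each connector being attached to the first free leg of the preceding one. To reach the next connector needed, which lies beyond the first or the third leg, move everything beyond it to the other of these two legs. So every shape leads to the same one.

Suppose now that all connectors have degree $2$. The shape is a path, and (L) permutes it cyclically. It remains to transpose its last two connectors $\gamma$ and $\gamma'$ when $p\geq3$. If they have the same colour, put a largest ball $b$ between them with angle $\gcd(\deg a,\deg b)$, where the catalyst $a$ is a smallest ball. By Lemmas~\ref{lem:twist} and~\ref{lem:turn}, $\gamma$ and $\gamma'$ are interchangeable.

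If their colours differ, form a configuration in which the first $p-2$ connectors make the same path, and the next ball carries both $\gamma$ and $\gamma'$. Give its $p-2$ non-terminal balls sizes at least $2$, and keep a smallest and a largest ball terminal. This is possible because $p_u\geq p$, and because a ball of size at least $2$ has two edges of each colour. By (L) we can move $\gamma'$ onto $\gamma$, or $\gamma$ onto $\gamma'$. So the two orders are equivalent.

\subsection{The case of no dominant index}

Now every $\lambda_i$ has a part $1$. Take $\Gamma$ with an auxiliary centre, and call its preimages \emph{sheets}. The connectors are all the ramified vertices, and $p=\sum p_i$. By Proposition~\ref{prop:star}(2), we may assume that one tree is $\Gamma$ and the other contains all the connectors.

A connector is \emph{pendant} if only one of its sheets meets other connectors. Lemma~\ref{lem:exchange} allows us to \emph{relocate} a pendant connector, with its other sheets, to the place of any leaf of its colour. A tree has $1+\sum_\gamma(\deg\gamma-1)$ sheets. So if it has $p'$ connectors, of which $p'_i$ have colour $i$, then it has at least
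\begin{equation}\label{eq:free}
1+p'-2p'_i
\end{equation}
leaves of colour $i$.

Call a set of $p$ connectors \emph{balanced} if it has at least three colours and $2p_i\leq p$ for all $i$. Our set is balanced, since $2p_i<p$ for all $i$. The next lemma therefore finishes this case.

\begin{lmm}
Any two trees on a balanced set of connectors are joined by relocations.
\end{lmm}

\begin{proof}
We use induction on $p\ge3$. Call a connector \emph{removable} if $p=3$ or if the other connectors form a balanced set.

\emph{Every tree has a removable pendant connector.} There are at least two pendant connectors, so let $p\geq4$. Suppose that $2p_i=p$ for some $i$; then all connectors of colour $i$ are removable. Root the tree at a connector of another colour. Each non-pendant connector of colour $i$ is followed by a connector of another colour, and these are distinct from each other and from the root. So fewer than $p_i$ connectors of colour $i$ are non-pendant. Suppose instead that $2p_i<p$ for all $i$. A connector then fails to be removable only if it is alone in its colour and the two other colours occur $(p-1)/2\geq2$ times each. There is at most one such connector.

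Let $\gamma$ be removable, of colour $i$, and let $\gamma'$ be another connector. By \eqref{eq:free}, a tree on the remaining $p-2$ connectors has a leaf of colour $i$. It has at least three such leaves if $\gamma'$ also has colour $i$.

\emph{The trees in which $\gamma$ is pendant are joined to each other.} After deleting $\gamma$ they are joined by relocations. This is the induction hypothesis, or for $p=3$ the fact that two connectors of different colours form a unique tree. Before each relocation of a connector $\gamma'$, move $\gamma$ to a leaf outside $\gamma'$ other than the old and new places of $\gamma'$. We have just seen that there is one. At the end, move $\gamma$ to its final place.

\emph{Two removable connectors are both pendant in some tree.} No colour occurs more than $(p-1)/2$ times among the other $p-2$ connectors. So these can be arranged in a chain in which neighbours have different colours. By the count above, this chain has leaves for both.
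\end{proof}

\subsection{Proof of Theorem~\ref{thm:hurwitz}}

Indecomposability is locally constant by Lemma~\ref{lem:factor}. If $q>1$ divides all parts of $\lambda_i$, then $P=v_i+B^q$. Here $\deg B\geq2$, because $P$ has another critical value, so $P$ is decomposable. Assume from now on that $\gcd\lambda_i=1$ for all $i$.

Let $r=1$. Connectedness has just been proved. For existence, suppose first that every $\lambda_i$ has a part $1$, and delete one from each. By a theorem of Thom \cite{Thom}, any partitions satisfying the Riemann--Hurwitz relation for a polynomial are realized by one. This gives a tree of degree $n-1$, which we pair with $\Gamma$. If instead $\lambda_u$ has no part $1$, join the connectors in a chain by balls and put terminal balls on their free legs. By \eqref{eq:count}, exactly one ball is left for the catalyst. In both cases the polynomial is indecomposable by Lemma~\ref{lem:decomp}.

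If $r\geq2$, move $r-1$ of the free critical values to fixed positions and add them to $V$. Their partition $(2,1^{n-2})$ has greatest common divisor $1$, since $n\geq3$. The case $r=1$ now applies. \qed

\section{The degree tree invariant}\label{sec:inv}

Let $r\ge1$ be arbitrary. An \emph{outer datum} consists of a polynomial $A$ with critical values in $V$ and degree $a\mid n$, and of points $w_{ij}\in A^{-1}(v_i)$, subject to the following condition. For every $w\in A^{-1}(V)$, where $A$ has multiplicity $d_w$, the numbers $\lambda_{ij}$ with $w_{ij}=w$ form a partition of $d_wn/a$ with greatest common divisor $d_w$. Outer data are taken up to affine changes of the variable of $A$.

\begin{prop}\label{prop:all}
Assigning to $P=A\circ B$, factored as in Lemma~\ref{lem:factor}, the polynomial $A$ and the points $w_{ij}=B(x_{ij})$ gives a bijection between the components of $\cH$ and the outer data.
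\end{prop}

\begin{proof}
The assignment is locally constant by Lemma~\ref{lem:factor}. The multiplicities of $B$ over $w$ are the numbers $\lambda_{ij}/d_w$, and they have greatest common divisor $1$ by Theorem~\ref{thm:hurwitz}. So we do obtain an outer datum.

Conversely, an outer datum prescribes partitions of $b=n/a$ over the $ka-a+1$ points of $A^{-1}(V)$. Their total ramification is
\[
b(ka-a+1)-\sum_i\ell_i=b-1-r .
\]
By Theorem~\ref{thm:hurwitz}, the indecomposable $B$ with these partitions and $r$ further critical values form a nonempty connected manifold. We have $A\circ B\in\cH$ exactly when $A$ takes distinct values at these $r$ critical values. This removes a proper analytic subset, so connectedness is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:space}, it is enough to consider generic equations. For these, $P$ belongs to a space $\cH$ with $V=\{\pm1\}$ and $r=g\geq1$. The multiplicities over $\pm1$ are the $k_j$, at the points $e_j$, and further entries $2$, at the roots of $Q$. Conversely, every point of such a space $\cH$ gives a generic equation with a solution of degree $n$. The polynomial $D$ determines this point up to the sign of $P$ and the numbering.

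Polynomials $A$ with critical values in $\{\pm1\}$, up to sign and affine changes of variable, correspond to plane trees $\Theta=A^{-1}([-1,1])$ with $\deg A$ edges \cite[Chapter 2]{LZ}. Let $\kappa_w$ consist of the $k_j$ with $B(e_j)=w$. The condition defining an outer datum is then condition (2) of Definition~\ref{def:tree}. For a vertex with empty $\kappa_w$ it says exactly that $\deg w=2$. Erase these vertices, and record the lengths of the resulting edges. By Proposition~\ref{prop:all}, the components of the space of equations with a solution of degree $n$ correspond to the trees of Definition~\ref{def:tree}, with no condition on the greatest common divisor of the lengths.

It remains to see that $P$ is primitive if and only if this divisor is $1$. Suppose that $P=\pm C_q\circ P_1$, where $q\geq2$ and $P_1$ is a solution for the same $D$. Then $\deg P_1\geq d\geq g+1\geq2$. So $P_1=A_1\circ B$ by Lemma~\ref{lem:factor}, and $A=\pm C_q\circ A_1$. The polynomial $A_1$ maps $\Theta$ onto the path $C_q^{-1}([-1,1])$, which has $q$ edges. It sends the vertices $B(e_j)$ to the ends of this path. It is unramified at the vertices of degree $2$ lying over interior vertices of the path. Hence all lengths are divisible by $q$.

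Conversely, suppose that all lengths are divisible by $q\geq2$. Then $\Theta$ is obtained from a tree $\Theta_1$ by dividing each edge into $q$ parts. So $A=\pm C_q\circ A_1$ for a polynomial $A_1$ of the tree $\Theta_1$. Put $P_1=A_1\circ B$. We have $P_1(e_j)=\pm1$ for all $j$, and
\[
DQ^2=(P_1^2-1)\,U(P_1)^2 ,
\]
where $U(P_1)$ is coprime to $D$. So $U(P_1)$ divides $Q$, and $P_1$ is a solution of smaller degree.
\end{proof}

\section{Polynomials without a simple critical value}\label{sec:sharp}

One may ask whether Theorem~\ref{thm:hurwitz} holds for every passport with at least three critical values. It does not, as the exceptional monodromy groups in degrees $7$, $13$ and $15$ already show \cite{JZ}. A discriminant argument, of a kind familiar for plane trees, shows that it fails in arbitrarily large degree, even when the moving critical value has a single critical point.

\begin{prop}
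Let $n\geq17$ be prime and $\lambda=(1,2,3,4,n-10)$. All polynomials with passport $[\lambda;\,(3,1^{n-3});\,(3,1^{n-3})]$ are indecomposable, and they form a disconnected space.
\end{prop}

\begin{proof}
The space is nonempty by Thom's theorem, and its members are indecomposable because $n$ is prime. Let $v$ be the first critical value, and let $y_1,\dots,y_5$ be its preimages, ordered by their distinct multiplicities $\lambda_j$. Then
\[
\frac{P'}{P-v}=\frac{nR^2}{\prod_j(x-y_j)}
\]
for a monic quadratic polynomial $R$. Multiplying the five residues shows that the continuous function
\[
I=\frac{\prod_jR(y_j)}{\prod_{i<j}(y_i-y_j)}
\]
satisfies $I^2=n^{-5}\prod_j\lambda_j$. This is not the square of a rational number. So some automorphism of the field $\CC$ changes the sign of $I$. It preserves the passport, hence both signs occur.
\end{proof}

Passports without a simple critical value thus require further invariants, and we do not classify their components. They do not occur for generic Pell-Abel equations with $g\geq1$.

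\end{document}
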